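\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bohr}{Bohr}

\title{A Short Proof of Roth's Theorem\\ with Generalized Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

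\begin{abstract}
Let $T_1,T_2,T_3$ be automorphisms of a finite abelian group $G$ whose sum is zero. We give a short, self-contained proof that a subset of $G$ with only trivial solutions to $T_1a_1+T_2a_2+T_3a_3=0$ has size $O_K(|G|/(\log|G|)^K)$ for every $K$. Pilatte proved this for some $K>1$. The proof needs no structure theory of large spectra, and it uses neither the Croot--Sisask lemma nor Chang's lemma. Instead, we apply the sifting argument of Kelley and Meka twice and then choose characters at random.
\end{abstract}

\section{Introduction}

In 2020, Bloom and Sisask \cite{BS} showed that a subset of $\{1,\dots,n\}$ with no three-term arithmetic progression has size $O(n/(\log n)^{1+c})$, for some $c>0$. Pilatte \cite{Pil} extended their bound to translation-invariant three-term equations in any finite abelian group, with automorphisms as coefficients. His argument rests on the deepest parts of \cite{BS}, namely the structure theorem for additively non-smoothing sets and spectral boosting.

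For progressions, Kelley and Meka \cite{KM} later found a much simpler method, which gives quasi-polynomial bounds. It was streamlined in \cite{BSKM}, sharpened by Raghavan \cite{Rag}, and extended to binary systems of linear forms in \cite{FHHK}. In a general group, this method still depends on two substantial tools: the almost-periodicity lemma of Croot and Sisask \cite{CS}, and a version of Chang's lemma \cite{Chang} relative to Bohr sets.

We show that Pilatte's theorem can be proved without any of these tools, and with an arbitrary exponent.

\begin{theorem}\label{thm:main}
Let $K\geq1$. Suppose that $G$ is a finite abelian group with $|G|\geq 2$, and that $T_1,T_2,T_3$ are automorphisms of $G$ with $T_1+T_2+T_3=0$. If every solution in $A\subset G$ of
\begin{equation}\label{eq:main}
T_1a_1+T_2a_2+T_3a_3=0
\end{equation}
is trivial, meaning that $a_1=a_2=a_3$, then
\[
|A|\ll_K\frac{|G|}{(\log|G|)^{K}}.
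\]
The implied constant depends on $K$ alone.
\end{theorem}

The case $K=2$ already gives \cite[Theorem~1.1]{Pil} with $c=1$. We do not reach a quasi-polynomial bound, so for progressions Theorem~\ref{thm:main} is weaker than \cite{KM}. As in \cite{Pil}, the theorem has the following consequence.

\begin{corollary}\label{cor:matrices}
Suppose that three nonsingular $d\times d$ integer matrices $M_1,M_2,M_3$ sum to zero. Then $M_1a_1+M_2a_2+M_3a_3=0$ has infinitely many non-trivial solutions in every set $A\subset\Z^d$ for which $\sum_{a\in A\setminus\{0\}}\norm{a}^{-d}$ diverges.
\end{corollary}

\begin{example}
Identify $\Z^2$ with $\Z[i]$. A non-trivial solution of $(i-1)a_1-ia_2+a_3=0$ is an isosceles right triangle. Corollary~\ref{cor:matrices} therefore contains the conjecture of Shkredov and Solymosi that was settled in \cite{Pil}.
\end{example}

\medbreak\noindent\textbf{Overview of the paper.}
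Section~\ref{sec:matrix} contains the deduction of Corollary~\ref{cor:matrices}, and Section~\ref{sec:notation} sets up Bohr sets. In Section~\ref{sec:increment} we turn a large $L^p$ norm of the autocorrelation of a set into a density increment. In Section~\ref{sec:proof} we show that the absence of solutions forces such a norm to be large, and we iterate. The only non-trivial result that we quote is the classical moment inequality \eqref{eq:MZ} for sums of bounded independent random variables.

\medbreak\noindent\textbf{Comparison with earlier proofs.}
The new step is Proposition~\ref{prop:norm}. Let $f$ be the autocorrelation of a set of density $\alpha$, normalized so that $f(0)=1$, and suppose that $\norm f_p$ is noticeably larger than $\alpha$. By sampling characters, Croot, \L aba and Sisask \cite{CLS} showed that any function $F$ is $L^p$-almost-periodic along a Bohr set of rank about $p\,(\norm{\widehat F}_1/\norm F_p)^2$. For $F=f$ this can be as large as $p\alpha^{-2}$, which is far too much.

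Sifting twice gives fairly dense sets $Y$ and $Z$ such that $F=f*\mu_Y*\mu_Z$ still has a norm about as large as $\norm f_p$. Since $\widehat f\geq0$, we have $\norm{\widehat F}_1\ll\norm f_q$ for a somewhat larger exponent $q$. All these norms of $f$ lie between $\alpha$ and $1$, so by the pigeonhole principle we can arrange that $\norm f_q/\norm f_p$ is at most a small power of $1/\alpha$. Sampling is then efficient. It also works equally well in $L^p$ of any subset of $G$, so localizing it to a Bohr set costs nothing.

The individual ingredients are known. Sifting (Lemma~\ref{lem:sift}) and the positivity argument (Lemma~\ref{lem:positivity}) are due to Kelley and Meka \cite{KM}; our versions are influenced by \cite{BSKM,KLM,FHHK}. Lemma~\ref{lem:sample} is a local form of the result of \cite{CLS} just mentioned. Raghavan \cite{Rag} also iterates sifting, in combination with almost-periodicity. Arguments that split according to the size of a higher $L^p$ norm appear in \cite{BSlog} and in the work of Leng and Mili\'cevi\'c \cite{LM}. The choice of radii in Lemma~\ref{lem:chain}, and the use of one translate for several Bohr sets at once, go back to Bourgain \cite{Bour}. The control of the rank by commutativity is Pilatte's idea \cite{Pil}. We prove everything that we need from these papers.

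\section{Application to Matrix Coefficients}\label{sec:matrix}

This deduction follows \cite[Section~2]{Pil} and is not used later.

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
Suppose that $A$ has finitely many non-trivial solutions. Deleting finitely many points, we may suppose that it has none. Fix an integer $C$ that is large in terms of the $M_i$. Given an integer $R\geq2$, pick a prime $q\in(CR,2CR]$. The $M_i$ are invertible modulo $q$, the box $[-R,R]^d$ injects into $(\Z/q\Z)^d$, and a solution modulo $q$ inside this box is a solution in $\Z^d$. Theorem~\ref{thm:main} gives $|A\cap[-R,R]^d|\ll R^d/(\log R)^2$. Hence the points with $2^{k-1}<\norm a_\infty\leq2^k$ contribute $O(k^{-2})$ to the series, which therefore converges.
\end{proof}

\section{Notation and Local Densities}\label{sec:notation}

\begin{notation}
We fix $K$, which we may take to be an integer, and put
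\[
\ell=\log|G|,\qquad L=2\lceil\log\ell\rceil .
\]
It is enough to prove Theorem~\ref{thm:main} when $|G|$ is large in terms of $K$, and we assume this from now on. Implied constants depend only on $K$. A quantity $o(1)$ tends to zero as $|G|\to\infty$, at a rate depending only on $K$.

All measures are probability measures on $G$, and $\mu_X$ is the uniform measure on $X$. The norm of $L^p(X)$ is taken with respect to $\mu_X$. For a function $F$ and a measure $\mu$ we write
\[
F*\mu(x)=\sum_yF(x-y)\mu(y),\qquad
\widehat F(\gamma)=\E_{x\in G}F(x)\overline{\gamma(x)},\qquad
\widehat\mu(\gamma)=\sum_x\mu(x)\overline{\gamma(x)}.
\]
Thus $F=\sum_\gamma\widehat F(\gamma)\gamma$ and $\widehat{F*\mu}=\widehat F\,\widehat\mu$. We set $\norm{\widehat F}_1=\sum_\gamma|\widehat F(\gamma)|$. The \emph{autocorrelation} of a non-empty set $E$ is
\[
f_E(x)=\ind{E}*\mu_{-E}(x)=\frac{|E\cap(E+x)|}{|E|}.
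\]
It satisfies $0\leq f_E\leq1$ and $\widehat{f_E}=\frac{|E|}{|G|}|\widehat{\mu_E}|^2\geq0$. Finally, $kB$ denotes the $k$-fold sumset of $B$.
\end{notation}

\begin{notation}[Bohr sets]
For $\Gamma\subset\widehat G$ and $\rho>0$, let
\[
\Bohr(\Gamma,\rho)=\{x\in G:|\gamma(x)-1|\leq\rho\text{ for every }\gamma\in\Gamma\}.
\]
This set is symmetric and contains $0$, and radii add when we take sumsets. If $\rho\leq1$, then
\begin{equation}\label{eq:size}
|\Bohr(\Gamma,\rho)|\geq(\rho/8)^{|\Gamma|}|G|.
\end{equation}
To see this, cut the unit circle into at most $8/\rho$ arcs of length at most $\rho$, and classify the points $x\in G$ by the arcs that contain the values $\gamma(x)$, $\gamma\in\Gamma$. Two points of the largest class differ by an element of $\Bohr(\Gamma,\rho)$.
\end{notation}

We measure density in a way that makes sense on any set, with no regularity assumption.

\begin{definition}[Local density]
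For $F\colon G\to[0,\infty)$ and non-empty $B\subset G$, let
\[
D(F,B)=\min_\mu\norm{F*\mu}_\infty,
\]
where $\mu$ runs over the measures supported on $B$. For a set $A$, we write $D(A,B)=D(\ind A,B)$.
\end{definition}

Clearly $|A|/|G|\leq D(A,B)\leq1$. The quantity $D(F,B)$ is unchanged if we translate $F$, and it can only grow if we increase $F$ or shrink $B$. Moreover, for every measure $\nu$ and every automorphism $T$,
\begin{equation}\label{eq:D}
D(F*\nu,B)\leq D(F,B)\qquad\text{and}\qquad D(TA,TB)=D(A,B).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\Gamma\subset\widehat G$ and $0<\rho\leq1$. There are radii $r_j\in[\frac12\rho\ell^{-3j},\rho\ell^{-3j}]$, for $j\geq0$, such that the sets $B_j=\Bohr(\Gamma,r_j)$ and $B_j^+=B_j+4B_{j+1}$ satisfy $|B_j^+|\leq(1+1/\ell)|B_j|$. In addition, every $F\geq0$ satisfies
\begin{equation}\label{eq:average}
\norm{F*\mu_{B_j}}_\infty\leq(1+1/\ell)\,D(F,4B_{j+1}).
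\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_j=\rho\ell^{-3j}$, and consider the radii $\frac12\rho_j+4i\rho_{j+1}$ for integers $0\leq i\leq\ell^3/8$. The corresponding Bohr sets have sizes between $1$ and $e^\ell$, so the size cannot grow by a factor greater than $1+1/\ell$ at every step. One of these radii, which we call $r_j$, therefore satisfies $|\Bohr(\Gamma,r_j+4\rho_{j+1})|\leq(1+1/\ell)|B_j|$. This gives the first claim.

If $h\in4B_{j+1}$, then $B_j-h\subset B_j^+$, so $\sum_{x\in B_j}F(t-x)\leq\sum_{x\in B_j^+}F(t-x-h)$ for every $t$. Averaging over $h$ with respect to a measure $\mu$ on $4B_{j+1}$ bounds the left-hand side by $|B_j^+|\,\norm{F*\mu}_\infty$. This proves \eqref{eq:average}.
\end{proof}

We call $B_0\supset B_1\supset\cdots$ a \emph{chain} for $(\Gamma,\rho)$. It comes with the translation-invariant norms
\[
\norm F_{(j)}=\max_{t\in G}\norm F_{L^{p_j}(t+B_j)},\qquad\text{where }p_j=L^{2j}.
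\]

\section{From Large Norms to Density Increments}\label{sec:increment}

Throughout this section, $(B_j)$ is a chain for $(\Gamma,\rho)$. The first lemma says that a convolution can be averaged over a dense set at almost no cost, provided that we move on to the next norm.

\begin{lemma}[Sifting]\label{lem:sift}
Let $E\subset B_0$ with $|E|\geq\ell^{-2K}|B_0|$, and let $F=g*\mu_{-E}$ for some $g\colon G\to[0,1]$. Suppose that $j\geq1$ and $\norm F_{(j)}\geq\ell^{-3K}$. Then there is a set $Y\subset B_{j+1}$ such that
\[
|Y|\geq2^{-p_{j+1}}|B_{j+1}|\qquad\text{and}\qquad\norm{F*\mu_Y}_{(j+1)}\geq(1-o(1))\norm F_{(j)}.
\]
\end{lemma}

\begin{proof}
Write $p=p_j$, $q=p_{j+1}$, $B=B_{j+1}$ and $S=B_0^+$. Let $x,y$ be independent and uniform in $B$. Apply \eqref{eq:average} to $F^p$, and test the right-hand side with the law of $y-x$. After translating $g$, we obtain
\[
\lambda:=\big(\E\,F(x-y)^p\big)^{1/p}\geq2^{-1/p}\norm F_{(j)}.
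\]
Put $\lambda'=(1-1/L)\lambda$. Since $\E\,F(x-y)^{p+1}\geq\lambda^{p+1}$, we have
\begin{equation}\label{eq:excess}
\E\,F(x-y)^p\big(F(x-y)-\lambda'\big)\geq\lambda^{p+1}/L .
\end{equation}
As $E-B\subset S$, we can write $F(x-y)=|E|^{-1}\sum_{s\in S}g(x+s)\ind E(y+s)$. Raising this to the power $p$ gives
\[
F(x-y)^p=|E|^{-p}\sum_{\mathbf s\in S^p}g_{\mathbf s}(x)\ind{Y_{\mathbf s}}(y),
\quad\text{where}\quad
g_{\mathbf s}(x)=\prod_{i=1}^pg(x+s_i),\quad Y_{\mathbf s}=B\cap\bigcap_{i=1}^p(E-s_i).
\]
Insert this in \eqref{eq:excess} and select the largest of the $|S|^p$ terms. For the corresponding $\mathbf s$, the set $Y=Y_{\mathbf s}$ is non-empty and
\[
\frac{|Y|}{|B|}\,\E\,g_{\mathbf s}(x)\big(F*\mu_Y(x)-\lambda'\big)\geq\kappa:=\frac{\lambda^{p+1}}{L}\Big(\frac{|E|}{|S|}\Big)^p .
\]
Both $g_{\mathbf s}$ and $F*\mu_Y$ take values in $[0,1]$. Therefore $|Y|\geq\kappa|B|$, and $F*\mu_Y>\lambda'$ at no fewer than $\kappa|B|$ points of $B$. In particular, $\norm{F*\mu_Y}_{(j+1)}\geq\kappa^{1/q}\lambda'$. Our hypotheses give $\kappa\geq e^{-O(Lp)}$, while $q=L^2p$. Hence $\kappa^{1/q}=1-o(1)$, and both claims follow.
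\end{proof}

For the second lemma we recall a standard case of the Marcinkiewicz--Zygmund inequality (see \cite[Section~3]{CLS}). If $\xi_1,\dots,\xi_m$ are independent, identically distributed complex random variables with $|\xi_i|\leq1$, and if $p\geq2$, then
\begin{equation}\label{eq:MZ}
\Big(\E\,\Big|\frac1m\sum_{i=1}^m\xi_i-\E\,\xi_1\Big|^p\Big)^{1/p}\leq C\sqrt{p/m},
\end{equation}
where $C$ is an absolute constant.

\begin{lemma}[Sampling]\label{lem:sample}
Let $F\colon G\to[0,\infty)$, and let $j,m\geq1$ be integers. There is a set $\Lambda$ of at most $m$ characters such that
\[
D\big(F,\Bohr(\Gamma\cup\Lambda,r_{j+1})\big)\geq\norm F_{(j)}-\Big(4C\sqrt{p_j/m}+r_{j+1}\Big)\norm{\widehat F}_1 .
\]
\end{lemma}

\begin{proof}
Write $p=p_j$ and $w=\norm{\widehat F}_1$; we may assume that $w>0$. Choose $X=t+B_j$ with $\norm F_{L^p(X)}=\norm F_{(j)}$, and let $X^+=t+B_j^+$. Pick $\gamma_1,\dots,\gamma_m$ independently, taking each character $\gamma$ with probability $|\widehat F(\gamma)|/w$, and set
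\[
P=\frac wm\sum_{i=1}^m\frac{\widehat F(\gamma_i)}{|\widehat F(\gamma_i)|}\,\gamma_i .
\]
For each $x$, the mean of $P(x)$ is $F(x)$. Apply \eqref{eq:MZ} at each $x\in X^+$ and average the $p$-th powers. It follows that some choice of $\Lambda=\{\gamma_1,\dots,\gamma_m\}$ has $\norm{P-F}_{L^p(X^+)}\leq Cw\sqrt{p/m}$.

Let $h\in\Bohr(\Gamma\cup\Lambda,r_{j+1})\subset B_{j+1}$. Then $|P(x-h)-P(x)|\leq wr_{j+1}$ for all $x$. Also, $X$ and $X-h$ are subsets of $X^+$ of at least half its size. By the triangle inequality,
\[
\norm{F(\cdot-h)-F}_{L^p(X)}\leq4Cw\sqrt{p/m}+wr_{j+1}.
\]
Averaging over $h$, we get the same bound for $\norm{F*\mu-F}_{L^p(X)}$ whenever $\mu$ is a measure on $\Bohr(\Gamma\cup\Lambda,r_{j+1})$. We conclude because $\norm{F*\mu}_\infty\geq\norm{F*\mu}_{L^p(X)}$.
\end{proof}

We now combine the two lemmas.

\begin{proposition}\label{prop:norm}
Let $E\subset B_0$ with $|E|\geq\ell^{-2K}|B_0|$ and $\norm{f_E}_{(2)}\geq\ell^{-2K}$. Then there are a set $\Lambda$ of at most $\ell^{1/2}$ characters and a radius $\rho'$ with $\rho\ell^{-O(1)}\leq\rho'\leq\rho$ such that
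\[
D\big(E,\Bohr(\Gamma\cup\Lambda,\rho')\big)\geq(1-o(1))\norm{f_E}_{(2)}.
\]
\end{proposition}

\begin{proof}
Write $f=f_E$. Choose $j\geq2$ to maximize $\ell^{-j/10}\norm f_{(j)}$, and put $\lambda=\norm f_{(j)}$. Since $f\leq1$, the maximum exists and $j\leq20K+2$. By maximality,
\[
\lambda\geq\norm f_{(2)}\qquad\text{and}\qquad\norm f_{(j+1)},\ \norm f_{(j+2)}\leq\ell^{1/5}\lambda .
\]
Apply Lemma~\ref{lem:sift} at level $j$ with $g=\ind E$, to obtain $Y\subset B_{j+1}$. Apply it again at level $j+1$ with $g=\ind E*\mu_Y$, to obtain $Z\subset B_{j+2}$. The function $F=f*\mu_Y*\mu_Z$ then satisfies
\[
\norm F_{(j+2)}\geq(1-o(1))\lambda .
\]
By Fourier inversion and H\"older's inequality,
\[
\sum_\gamma\widehat f(\gamma)|\widehat{\mu_Y}(\gamma)|^2=\E_{y,y'\in Y}f(y-y')
\leq\Big(\frac{|B_{j+1}|}{|Y|}\Big)^{1/p_{j+1}}\norm f_{(j+1)}\leq2\ell^{1/5}\lambda .
\]
The same bound holds for $Z$, with $j+2$ in place of $j+1$. Since $\widehat f\geq0$, we deduce that
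\[
\norm{\widehat F}_1\leq\frac12\sum_\gamma\widehat f(\gamma)\big(|\widehat{\mu_Y}(\gamma)|^2+|\widehat{\mu_Z}(\gamma)|^2\big)\leq2\ell^{1/5}\lambda .
\]
Now apply Lemma~\ref{lem:sample} to $F$ at level $j+2$, with $m=\lfloor\ell^{1/2}\rfloor$, and set $\rho'=r_{j+3}$. We have $p_{j+2}=L^{O(1)}$ and $\rho\ell^{-O(1)}\leq\rho'\leq\rho/\ell$. The error term is thus at most $L^{O(1)}\ell^{1/5-1/4}\lambda=o(\lambda)$, and so $D(F,\Bohr(\Gamma\cup\Lambda,\rho'))\geq(1-o(1))\lambda$. Finally, $F$ is the convolution of $\ind E$ with a measure, so \eqref{eq:D} allows us to replace $F$ by $\ind E$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first show that a shortage of solutions to $e_1=e_2+e_3$ produces a large norm.

\begin{lemma}[Positivity]\label{lem:positivity}
Let $(B_j)$ be a chain with $|B_0|\geq|G|^{1/2}$, and let $\beta\geq\ell^{-2K}$. Let $E_1,E_2\subset B_0$ and $E_3\subset B_1$ each have relative density at least $\beta$. Suppose that $|E_1\cap(E_2+z)|\leq1$ for all $z\in E_3$. Then $\norm{f_{E_i}}_{(2)}\geq(2-o(1))\beta$ for $i=1$ or $i=2$.
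\end{lemma}

\begin{proof}
Let $x,y$ be independent and uniform in $B_2$. By \eqref{eq:average}, applied to $\ind{E_3}$ with $j=1$, there is some $t$ such that $t+y-x\in E_3$ with probability at least $\beta/2$. Necessarily $t\in3B_1$, so $E_1+x$ and $E_2+t+y$ always lie in $S=B_0^+$.

Give the real functions on $S$ the inner product $\inner uv=|S|\sum_{s\in S}u(s)v(s)$. For non-empty $P,Q\subset S$, we have
\begin{equation}\label{eq:inner}
1+\inner{\mu_P-\mu_S}{\mu_Q-\mu_S}=\frac{|S|\,|P\cap Q|}{|P|\,|Q|}.
\end{equation}
Consider the independent random vectors $u=\mu_{E_1+x}-\mu_S$ and $v=\mu_{E_2+t+y}-\mu_S$. When $t+y-x\in E_3$, the hypothesis and \eqref{eq:inner} give $0\leq1+\inner uv\leq2/(\beta^2|B_0|)=o(1)$. The integer $p=p_2/2=L^4/2$ is even, and $(\beta/2)^{1/p}=1-o(1)$. Hence
\[
\inner{\E\,u^{\otimes p}}{\E\,v^{\otimes p}}=\E\,\inner uv^p\geq(1-o(1))^p .
\]
By Cauchy--Schwarz, one of $\norm{\E\,u^{\otimes p}}^2$ and $\norm{\E\,v^{\otimes p}}^2$ is at least $(1-o(1))^p$. We assume it is the first; the other case is identical, with $E_2$ in place of $E_1$.

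Let $u'=\mu_{E_1+x'}-\mu_S$ be an independent copy of $u$. Every moment $\E\,\inner u{u'}^k=\norm{\E\,u^{\otimes k}}^2$ is non-negative. Keeping only the middle term of the binomial expansion, we get
\[
\E\,\big(1+\inner u{u'}\big)^{2p}\geq\binom{2p}{p}(1-o(1))^p=(2-o(1))^{2p}.
\]
On the other hand, \eqref{eq:inner} shows that $1+\inner u{u'}=f_{E_1}(x-x')\,|S|/|E_1|$, and we know that $|S|/|E_1|\leq(1+1/\ell)/\beta$. The lemma follows, since $\E\,f_{E_1}(x-x')^{2p}\leq\norm{f_{E_1}}_{(2)}^{2p}$.
\end{proof}

\begin{remark}\label{rem:commute}
Applying $T_1^{-1}$ to \eqref{eq:main} does not change its solutions, so we assume from now on that $T_1=\mathrm{Id}_G$. Then $T_3=-\mathrm{Id}_G-T_2$ commutes with $T_2$. For $\Gamma\subset\widehat G$, put
\[
\Gamma^\star=\big\{\gamma\circ T_2^aT_3^b:\gamma\in\Gamma,\ a,b\in\{-1,0,1\}\big\}.
\]
For $i=1,2,3$ and all $r>0$, we then have
\begin{equation}\label{eq:star}
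T_i^{\pm1}\Bohr(\Gamma^\star,r)\subset\Bohr(\Gamma,r).
\end{equation}
\end{remark}

\begin{proposition}\label{prop:increment}
Suppose that $|A|\geq\ell^{-K}|G|$ and that $A$ has only trivial solutions to \eqref{eq:main}. Let $|\Gamma|\leq\ell^{2/3}$ and $e^{-L^3}\leq\rho\leq1$. Then there are a set $\Lambda$ of at most $\ell^{1/2}$ characters and a radius $\rho'$ with $\rho\ell^{-O(1)}\leq\rho'\leq\rho$ such that
\[
D\big(A,\Bohr((\Gamma^\star\cup\Lambda)^\star,\rho')\big)\geq1.1\,D\big(A,\Bohr(\Gamma,\rho)\big).
\]
\end{proposition}

\begin{proof}
Put $\alpha=D(A,\Bohr(\Gamma,\rho))\geq\ell^{-K}$, and let $(B_j)$ be a chain for $(\Gamma^\star,\rho)$. By \eqref{eq:size}, we have $|B_0|\geq(\rho/16)^{9\ell^{2/3}}|G|\geq|G|^{1/2}$. By \eqref{eq:star}, the measure
\[
\mu=\tfrac13\big(\mu_{T_1^{-1}B_0}+\mu_{T_2^{-1}B_0}+\mu_{T_3^{-1}B_1}\big)
\]
is supported on $\Bohr(\Gamma,\rho)$, so $\norm{\ind A*\mu}_\infty\geq\alpha$. Equation \eqref{eq:main} is translation-invariant, so we may translate $A$ and assume that $\ind A*\mu(0)\geq\alpha$. Since Bohr sets are symmetric, this says that the sets
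\[
E_1=T_1A\cap B_0,\qquad E_2=(-T_2A)\cap B_0,\qquad E_3=(-T_3A)\cap B_1
\]
have relative densities $\alpha_1,\alpha_2,\alpha_3$ in $B_0,B_0,B_1$ with $\alpha_1+\alpha_2+\alpha_3\geq3\alpha$. We claim that
\begin{equation}\label{eq:claim}
D\big(E_i,\Bohr(\Gamma^\star\cup\Lambda,\rho')\big)\geq\big(\tfrac65-o(1)\big)\alpha
\end{equation}
for some $i$, and for some $\Lambda$ and $\rho'$ as in the statement. There are two cases.
\begin{enumerate}
\item Some $\alpha_i$ is at least $\frac65\alpha$. Then \eqref{eq:average}, with $j=0$ or $j=1$, gives $\alpha_i\leq(1+1/\ell)D(E_i,B_2)$. So \eqref{eq:claim} holds with $\Lambda=\emptyset$ and $\rho'=r_2$.
\item Every $\alpha_i$ is less than $\frac65\alpha$. Then every $\alpha_i$ is at least $\beta=\frac35\alpha$. Let $z=-T_3a_3\in E_3$. An element $T_1a_1=-T_2a_2+z$ of $E_1\cap(E_2+z)$ gives a solution of \eqref{eq:main} in $A$, so it must equal $T_1a_3$. Thus Lemma~\ref{lem:positivity} applies, and $\norm{f_{E_i}}_{(2)}\geq(\frac65-o(1))\alpha$ for $i=1$ or $i=2$. Proposition~\ref{prop:norm} now gives \eqref{eq:claim}.
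\end{enumerate}
Let $T\in\{T_1,-T_2,-T_3\}$ be the automorphism used to define $E_i$, so that $E_i\subset TA$. Let $B'=\Bohr((\Gamma^\star\cup\Lambda)^\star,\rho')$. By \eqref{eq:star}, we have $TB'\subset\Bohr(\Gamma^\star\cup\Lambda,\rho')$. Therefore $D(A,B')=D(TA,TB')$ is at least the left-hand side of \eqref{eq:claim}, which exceeds $1.1\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose for a contradiction that $|A|\geq\ell^{-K}|G|$. Starting from $\Gamma_0=\emptyset$ and $\rho_0=1$, we apply Proposition~\ref{prop:increment} repeatedly. This gives sets $\Gamma_n=(\Gamma_{n-1}^\star\cup\Lambda_n)^\star$, with $|\Lambda_n|\leq\ell^{1/2}$, and radii $\rho_n$ with $\ell^{-O(n)}\leq\rho_n\leq 1$, such that
\[
D\big(A,\Bohr(\Gamma_n,\rho_n)\big)\geq1.1^n\ell^{-K}.
\]
We check that the hypotheses of the proposition remain valid for all $n\leq11KL$. As $T_2$ and $T_3$ commute, induction gives
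\[
\Gamma_n\subset\big\{\gamma\circ T_2^aT_3^b:\gamma\in\Lambda_1\cup\dots\cup\Lambda_n,\ |a|,|b|\leq2n\big\}.
\]
Hence $|\Gamma_n|\leq n(4n+1)^2\ell^{1/2}\leq\ell^{2/3}$. We also have $\rho_n\geq e^{-O(L^2)}\geq e^{-L^3}$. The iteration therefore reaches $n=11KL$, where $1.1^n\ell^{-K}>1$. This is impossible, because the local density of a set is at most $1$.
\end{proof}

\end{document}
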